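\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Rapid mixing for isometric extensions of Anosov flows\\
\large A short proof by frequency truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be an extension of a volume-preserving Anosov flow to a principal bundle with compact structure group. Ceki\'c and Lefeuvre gave a curvature criterion for $\psi$ to be rapid mixing, and reduced rapid mixing to the case of torus extensions. We give a short proof of both statements, with a smaller Sobolev exponent. It consists in inserting a frequency cutoff after each time step of the Koopman operator. Hyperbolicity shows that this barely changes the correlations, and an energy estimate shows that the truncated evolution decays in polynomial time. No Borel--Weil calculus, anisotropic space, resolvent or symbolic coding is needed.
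\end{abstract}

\section{Introduction}

Throughout, $\varphi=(\varphi_t)_{t\in\R}$ is a smooth Anosov flow that preserves a smooth positive probability density on a closed connected manifold $M$, and $n:=\dim M$. We fix a compact connected Lie group $G$, a $G$-principal bundle $\pi:P\to M$, and a smooth flow $\psi$ on $P$ that covers $\varphi$ and commutes with the right action of $G$. The invariant volume on $M$ and the Haar measure on the fibres define a $\psi$-invariant probability measure $\mu$. One calls $\psi$ \emph{rapid mixing} when, for each $k>0$, there are $C,s>0$ with
\begin{equation}\label{eq:mixing}
\left|\int_P (f_1\circ\psi_t)\,f_2\,\dd\mu-\int_Pf_1\,\dd\mu\int_Pf_2\,\dd\mu\right|\le C\,t^{-k}\,\|f_1\|_{H^s}\|f_2\|_{H^s}
\end{equation}
for all $t\ge1$ and $f_1,f_2\in C^\infty(P)$.

The statement involves two quotients of $P$ and a connection. The Lie algebra of $G$ is $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$, where $\mathfrak z\simeq\R^a$ is the centre. The commutator subgroup $K:=[G,G]$ is closed, connected, normal and semisimple, and its Lie algebra is $[\mathfrak g,\mathfrak g]$. Let $T\leqslant G$ be a maximal torus. Then $\psi$ descends to the torus bundle $P/K$ and to the flag bundle $F:=P/T$, both of which carry the image of $\mu$. We write $\psi^F$ for the flow on $F$.

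Let $\alpha$ be the continuous $1$-form on $M$ that equals $1$ on the generator of $\varphi$ and vanishes on its stable and unstable bundles. The flow, stable and unstable directions of $\psi$ span the horizontal space of a continuous principal connection, the \emph{dynamical connection} (see \S\ref{ssection:connection}). The $\mathfrak z$-component of its curvature is a tuple $(F_1,\dots,F_a)$ of distributional $2$-forms on $M$.

\begin{theorem}\label{theorem:main}
Suppose $\psi^F$ is ergodic, and let $k>0$ and $s>(n+2)k$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $d\alpha,F_1,\dots,F_a$ are linearly independent over $\R$, then \eqref{eq:mixing} holds for some $C>0$. In particular, $\psi$ is rapid mixing.
\item With no hypothesis on these forms, \eqref{eq:mixing} holds for the functions that have zero average on every $K$-orbit. Consequently, rapid mixing on $P$ and rapid mixing on $P/K$ are equivalent.
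\end{enumerate}
\end{theorem}

Rapid mixing in (i) and the equivalence in (ii) are the main theorem of Ceki\'c and Lefeuvre \cite[Theorem 4.1.1]{CL24}. They obtain the estimate in (i) for integer $k$ and
\[
s=\vartheta(k+1)+4,\qquad \vartheta=\max(\dim F+10,\,3\dim F+4)+2 .
\]
As $\vartheta\ge 3n+6$, Theorem \ref{theorem:main} contains their statement, including its quantitative part. Our exponent does not depend on $G$. The two cases highlighted in \cite{CL24} follow at once.

\begin{corollary}\label{corollary:main}
Suppose $d\alpha\neq0$. If $G$ is semisimple, then ergodicity and rapid mixing of $\psi$ are equivalent. If $G=\mathrm U(1)$ and no positive tensor power of $P$ is trivial, then $\psi$ is rapid mixing.
\end{corollary}

\subsection{Previous work}

Brin \cite{Bri75} described the ergodicity of compact group extensions by a group of stable and unstable holonomies. The principle that quantitative density of such holonomies gives rapid mixing is due to Dolgopyat, for Anosov flows in \cite{Dol98} and for extensions of hyperbolic maps in \cite{Dol02}. Pollicott and Zhang \cite{PZ24} treat extensions of hyperbolic flows under a Diophantine condition on Brin's group, which covers the semisimple case. Zhang \cite{Zha24} treats torus extensions under a Diophantine condition on closed orbits. Both papers allow Gibbs measures. They use Markov partitions, Laplace transforms and estimates on transfer operators twisted by representations.

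Exponential mixing is known under further assumptions. Examples are contact flows \cite{Liv04}, mixing Anosov flows in dimension three \cite{TZ23}, locally accessible extensions of flows with $C^1$ stable and unstable bundles \cite{Sid23} and, by a recent preprint of Wu \cite{Wu26}, ergodic frame flows in negative curvature.

To our knowledge, the only earlier proof in the generality of Theorem \ref{theorem:main} is that of \cite{CL24}; its tools are developed further in \cite{CLM26}. It builds a semiclassical calculus that is uniform over the representations of $G$, and then anisotropic spaces and radial estimates in this calculus. Resolvent bounds are proved by contradiction, using the topology of line bundles over $G/T$ and Diophantine approximation, and are turned into decay by the spectral theorem.

\subsection{Proof strategy}

Let $Uf:=f\circ\psi_\tau$ for a large fixed $\tau$, and let $B:=\chi(h^2\Delta)$ be a cutoff to frequencies $\lesssim 1/h$ on $P$. We compare $U^N$ with $(BU)^N$. There are three steps.

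\begin{enumerate}[label=(\arabic*)]
\item \emph{Truncation is harmless.} What $B$ removes is on its way to infinite frequency and does not come back. So truncation changes correlations by $\mc O(N^2h^m)$ for every $m$. We only need $N$ polynomial in $1/h$, so the errors can simply be added in $L^2$. This is why no anisotropic space appears.
\item \emph{Small dissipation forces small derivatives.} The pieces $r_j$ removed from the trajectory $v_j=(BU)^jf$ satisfy $\sum_j\|r_j\|^2\le\|f\|^2$. They control the stable and unstable derivatives of the $v_j$.
\item \emph{These derivatives control the function.} This is a Poincar\'e inequality, obtained by integrating along paths. It is the only place where the hypotheses of the theorem are used.
\end{enumerate}
By (2) and (3), $(BU)^N$ is small once $N$ is a little larger than $h^{-(n+2)}$, and (1) transfers this to $U^N$.

Several ingredients are borrowed. The phase space picture behind (1) is that of \cite{FRS08,FS11,DZ16}. A semiclassical truncation is used in \cite[\S7]{FRS08} to approximate resonances, and $B$ plays the role of the absorbing potential in \cite{NZ15}. Dissipation times of noisy dynamics are studied in \cite{FNW04,CKRZ08}, where mixing is shown to speed up dissipation; we argue in the opposite direction. The control of derivatives in (2), through Sobolev embedding at scale $h$, is a time-dependent form of the horocyclic invariance of quasimodes in \cite[\S4.5.2]{CL24}. Step (3) uses Brin's group and the commutator argument of Solovay and Kitaev \cite{Kit97,DN06}, versions of which serve the same purpose in \cite{Dol02,CL24,PZ24}. Its Abelian part uses Brouwer's theorem, as in the theory of arcwise connected subgroups of Lie groups \cite{Got69}.

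No result of these papers is assumed. Besides textbook facts on Lie groups and Sobolev spaces and Brouwer's theorem, the proof of Theorem \ref{theorem:main} quotes only the properties of the ordinary semiclassical calculus listed in \S\ref{ssection:calculus}.

\subsection{Organization of the paper}

In \S\ref{section:dynamics} we construct short paths that are nearly tangent to the stable and unstable directions. In \S\ref{section:analysis} we deduce the Poincar\'e inequality and recall the calculus. In \S\ref{section:proof} we state the two estimates on $BU$ and derive the main results from them. These estimates are proved in \S\ref{section:hf1} and \S\ref{section:hf2}.

\section{Dynamical preliminaries}\label{section:dynamics}

Fix a smooth $G$-invariant Riemannian metric on $P$. After a $G$-invariant conformal change, its volume is $\mu$. Paths are piecewise $C^1$, Lie groups carry bi-invariant metrics, and the constant $C$ may change from line to line.

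\subsection{Dynamical connection}\label{ssection:connection}

Let $X$ generate $\psi$. The flow and the structure group combine into a right action of $\GG:=\R\times G$, namely $p\cdot(t,g):=\psi_t(p)g$. We view $G$ as a subgroup of $\GG$. There is a continuous $\GG$-invariant splitting
\[
TP=E^s\oplus E^u\oplus E^c,\qquad E^c:=\R X\oplus\ker d\pi,
\]
in which $E^s$ is exponentially contracted in positive time and $E^u$ in negative time. We recall its classical construction. If $\Theta_0$ is a smooth connection form, then $\mc L_X\Theta_0$ vanishes on $\ker d\pi$. So on vectors with stable projection, $\psi_t^*\Theta_0$ converges exponentially fast as $t\to+\infty$, and $E^s$ is the kernel of the limit. Reversing time gives $E^u$.

Set $D:=E^s\oplus E^u$, and let $\Theta$ be the connection form with kernel $\R X\oplus D$. The form $\boldsymbol\Theta:=(\pi^*\alpha,\Theta)$ takes values in the Lie algebra of $\GG$. It vanishes on $D$ and inverts the infinitesimal action on $E^c$. Its central part is a continuous $\R^{1+a}$-valued $1$-form:
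\begin{equation}\label{eq:omega}
\omega:=(\pi^*\alpha,\Theta_{\mathfrak z}),\qquad d\omega=\pi^*(d\alpha,F_1,\dots,F_a).
\end{equation}

A \emph{$D$-path} is a path tangent to $D$. We write $p\sim q$ when a $D$-path joins $p$ to $q$. This is a $\GG$-invariant equivalence relation. Any path can be corrected into a $D$-path.

\begin{lemma}\label{lemma:lift}
Let $c:[0,1]\to P$ have length at most $\ell$. There is $\g_c\in\GG$, within distance $C\ell$ of the identity, such that $c(0)$ and $c(1)\g_c$ are joined by a $D$-path of length at most $Ce^{C\ell}$. If $\int_c\omega=0$, then $\g_c\in K$.
\end{lemma}

\begin{proof}
Solve the linear equation $\dot\gamma\gamma^{-1}=-\boldsymbol\Theta(\dot c)$ in $\GG$ with $\gamma(0)=e$, and put $\g_c:=\gamma(1)$. The path $\gamma$ has length at most $C\ell$. The velocity of $r\mapsto c(r)\gamma(r)$ is the $D$-component of $\dot c(r)$, pushed forward by $\gamma(r)$. This gives the required $D$-path. The image of $\g_c$ in the Abelian group $\GG/K$ is $\exp(-\int_c\omega)$.
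\end{proof}

\subsection{Transitivity group}

Fix $p_0\in P$. By invariance of $\sim$, the set
\[
\Gamma:=\{\g\in\GG\mid p_0\sim p_0\g\}
\]
is a subgroup of $\GG$. The next two lemmas translate the two hypotheses of Theorem \ref{theorem:main}.

\begin{lemma}\label{lemma:dense}
If $\psi^F$ is ergodic, then $\Gamma\cap K$ is dense in $K$.
\end{lemma}

\begin{proof}
Let $H\leqslant G$ be the closure of the projection of $\Gamma$ to $G$.

\emph{Step 1: $G=HT$.} By Lemma \ref{lemma:lift}, every $p\in P$ satisfies $p\sim p_0\cdot(t,g)$ for some $(t,g)\in\GG$. The coset $Hg$ depends only on $p$, so $u(p):=\dist(g,HT)$ is well defined. This function is invariant under $\psi$ and $T$. It is continuous, because any $q$ close to $p$ satisfies $q\sim p\g$ with $\g$ close to $e$, again by Lemma \ref{lemma:lift}. By ergodicity $u$ is constant. Hence $\dist(g,HT)=u(p_0g)=u(p_0)=0$ for all $g\in G$.

\emph{Step 2: $K\subset H$.} Give $H\backslash G$ a $G$-invariant metric. By Step 1, $T$ acts transitively on this space by isometries, so it is a flat torus or a point. A connected group of isometries of a flat torus consists of translations. Thus commutators in $G$ act trivially on $H\backslash G$, and $K\subset H$.

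Commutators of elements of $\Gamma$ lie in $\Gamma\cap K$. The closure of this group therefore contains $[H,H]\supset[K,K]=K$.
\end{proof}

\begin{lemma}\label{lemma:periods}
If $d\alpha,F_1,\dots,F_a$ are linearly independent, then every $y\in\R^{1+a}$ equals $\int_c\omega$ for a loop $c$ at $p_0$ of length at most $C(1+|y|)$.
\end{lemma}

\begin{proof}
The integrals of $\omega$ over smooth contractible loops at $p_0$ span $\R^{1+a}$. Otherwise a non-trivial combination of the components of $\omega$ would integrate to zero on all contractible loops. It would then be locally exact, hence closed, which \eqref{eq:omega} excludes. Choose such loops $c_0,\dots,c_a$ whose integrals form a basis, and use coordinates in this basis.

Let $(c_{i,r})_{r\in[0,1]}$ be a smooth family of loops at $p_0$ going from the constant loop to $c_i$. For $j\in\Z$ and $r\in[0,1)$, let $c_{i,j+r}$ be the concatenation of $c_i^{\,j}$ and $c_{i,r}$. For $x\in\R^{1+a}$, let $c_x$ be the concatenation of $c_{0,x_0},\dots,c_{a,x_a}$. This loop has length at most $C(1+|x|)$, and
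\[
\int_{c_x}\omega=x+\theta(x),
\]
where $\theta$ is continuous and $\Z^{1+a}$-periodic. By Brouwer's theorem, $x\mapsto y-\theta(x)$ has a fixed point in the closed ball with centre $y$ and radius $\sup|\theta|$. For this $x$, take $c=c_x$.
\end{proof}

\subsection{Diophantine property. Quantitative accessibility}

The next lemma is the Solovay--Kitaev theorem. We include its proof.

\begin{lemma}\label{lemma:sk}
Every dense subgroup of $K$ contains a finite set $S$ such that, for all $\delta\in(0,1/3)$, the products of at most $C|\log\delta|^C$ elements of $S$ are $\delta$-dense in $K$.
\end{lemma}

\begin{proof}
Let $b:=\dim K$. We claim that there is $\eps_0\in(0,1/3)$ with the following property: if $S=S^{-1}$ is $\eps$-dense in $K$ and $\eps\le\eps_0$, then the product set $S^{4b+1}$ is $\eps^{4/3}$-dense.

Write a given $\kappa\in K$ as $\kappa=\exp(Z)g_0$ with $g_0\in S$ and $|Z|\le\eps$. By semisimplicity, the Lie algebra of $K$ has a basis made of brackets. Expanding $Z$ in this basis and rescaling, we get $Z=\sum_{i=1}^b[W_i,W_i']$ with $W_i,W_i'=\mc O(\eps^{1/2})$. Pick elements $g_i=\exp(W_i+\mc O(\eps))$ and $g_i'=\exp(W_i'+\mc O(\eps))$ of $S$. The Baker--Campbell--Hausdorff formula gives
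\[
\prod_{i=1}^b g_ig_i'g_i^{-1}(g_i')^{-1}=\prod_{i=1}^b\exp\big([W_i,W_i']+\mc O(\eps^{3/2})\big)=\exp\big(Z+\mc O(\eps^{3/2})\big).
\]
Multiplying on the right by $g_0$ proves the claim.

Now take a finite symmetric $\eps_0$-dense subset $S$ of the subgroup. By induction, $S^{(4b+1)^j}$ is $\eps_0^{(4/3)^j}$-dense. It remains to choose the least $j$ with $(4/3)^j\ge|\log\delta|$.
\end{proof}

We measure accessibility with a distance that penalizes motion along $E^c$. For $\delta\in(0,1/3)$ and $w=w_s+w_u+w_c\in TP$, set
\[
|w|_\delta:=|w_s|+|w_u|+\delta^{-1}|w_c|,
\]
and let $d_\delta$ be the associated length distance on $P$. The group $G$ acts by isometries of $d_\delta$. Elements of a compact subset of $\GG$ act by Lipschitz maps, with a constant independent of $\delta$.

\begin{proposition}\label{proposition:diameter}
Suppose $\psi^F$ is ergodic. There is $C>0$ such that, for all $\delta\in(0,1/3)$,
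\begin{equation}\label{eq:diameter}
d_\delta(p,q)\le C|\log\delta|^C
\end{equation}
whenever $q\in pK$. If moreover $d\alpha,F_1,\dots,F_a$ are linearly independent, then \eqref{eq:diameter} holds for all $p,q\in P$.
\end{proposition}

\begin{proof}
For $\kappa\in K$, put $\lambda(\kappa):=d_\delta(p_0,p_0\kappa)$. Then
\[
\lambda(\kappa\kappa')\le\lambda(\kappa)+\lambda(\kappa'),\qquad \lambda(\kappa)\le C\delta^{-1}\dist(\kappa,e).
\]
Lemmas \ref{lemma:dense} and \ref{lemma:sk} provide a finite set $S\subset\Gamma\cap K$. By definition of $\Gamma$, the function $\lambda$ is bounded on $S$ independently of $\delta$. Hence $\lambda\le C|\log\delta|^C$ on $K$.

Given $p\in P$, apply Lemma \ref{lemma:lift} to a path $c$ of bounded length from $p$ to $p_0$. We get $\g=(t,g)$ in a fixed compact set with $d_\delta(p,p_0\g)\le C$. Since $\g\kappa=(g\kappa g^{-1})\g$,
\[
d_\delta(p,p\kappa)\le 2\,d_\delta(p,p_0\g)+d_\delta(p_0\g,p_0\g\kappa)\le C+C\lambda(g\kappa g^{-1}).
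\]
This proves the first assertion.

Under the independence assumption, Lemma \ref{lemma:periods} lets us append a loop of bounded length to $c$ so that $\int_c\omega=0$. Then $\g\in K$. So every point of $P$ is at bounded $d_\delta$-distance from the orbit $p_0K$, and the second assertion follows from the first.
\end{proof}

\section{Analytic preliminaries}\label{section:analysis}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(P,\mu)$. Let $\Delta\ge0$ be the Laplacian of $P$, and set $\|f\|_{H^s}:=\|(1+\Delta)^{s/2}f\|$. For a covector $\xi$, let $|\xi|_s$ and $|\xi|_u$ be the norms of its restrictions to $E^s$ and $E^u$.

From now on $\psi^F$ is ergodic. We treat the two items of Theorem \ref{theorem:main} together by defining $\mc H\subset L^2(P)$ as follows.
\begin{enumerate}[label=(\roman*)]
\item In the first case, $d\alpha,F_1,\dots,F_a$ are linearly independent, and $\mc H$ is the space of functions with zero average on $P$.
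\item In the second case, $\mc H$ is the space of functions with zero average on the $K$-orbits.
\end{enumerate}
In both cases the orthogonal projection $\Pi$ onto $\mc H$ commutes with $\Delta$ and with the flow.

\subsection{Poincar\'e inequality}

For $w\in C^0(P)$, define
\[
\|w\|_*:=\sup_{p\in P}\Big(\int_G|w(pg)|^2\,\dd g\Big)^{1/2},
\]
where $\dd g$ is the Haar probability measure. This norm dominates $\|w\|$ and is invariant under $\psi$. For $v\in C^\infty(P)$, we denote by $\|dv\|_*$, $\|d_sv\|_*$ and $\|d_uv\|_*$ the norms of the functions $|dv|$, $|dv|_s$ and $|dv|_u$. For $\sigma>1+n/2$,
\begin{equation}\label{eq:sobolev}
\|dv\|_*\le C_\sigma\|v\|_{H^\sigma}.
\end{equation}
To see this, localize to a trivialization with coordinates $(x,g)\in\R^n\times G$. Apply the embedding $H^{\sigma-1}(\R^n)\subset L^\infty(\R^n)$ to the first derivatives of $v$ at fixed $g$, then square and integrate in $g$.

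\begin{lemma}\label{lemma:poincare}
For all $v\in\mc H\cap C^\infty(P)$ and $\delta\in(0,1/3)$,
\[
\|v\|\le C|\log\delta|^C\big(\|d_sv\|_*+\|d_uv\|_*+\delta\|dv\|_*\big).
\]
\end{lemma}

\begin{proof}
Let $c$ be a path from $p$ to $q$. Since $|\cdot|_\delta$ is $G$-invariant,
\[
|v(pg)-v(qg)|\le\int_0^1|\dot c(r)|_\delta\,\big(|dv|_s+|dv|_u+\delta|dv|\big)(c(r)g)\,\dd r .
\]
Take the $L^2$ norm in $g$ and minimize over $c$. By Minkowski's inequality,
\[
\|v(p\,\cdot)-v(q\,\cdot)\|_{L^2(G)}\le d_\delta(p,q)\big(\|d_sv\|_*+\|d_uv\|_*+\delta\|dv\|_*\big).
\]
Now average over $q\in P$ in case (i), and over $q\in pK$ in case (ii). The average of $v(qg)$ is zero for each $g$; in case (ii) this uses that $K$ is normal. Proposition \ref{proposition:diameter} then gives the stated bound for $\|v\|_*$, hence for $\|v\|$.
\end{proof}

\subsection{Phase space dynamics. Semiclassical calculus}\label{ssection:calculus}

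Fix $\tau>0$ so large that $\|d\psi_\tau|_{E^s}\|\le1/2$ and $\|d\psi_{-\tau}|_{E^u}\|\le1/2$. The operator $Uf:=f\circ\psi_\tau$ is unitary on $L^2$ and bounded on each Sobolev space. It moves covectors by the map $\Phi(\xi):=\xi\circ d\psi_\tau$.

Let $Y_0:=X$, and let $Y_1,\dots,Y_{\dim G}$ be the vertical vector fields generated by a basis of $\mathfrak g$. These fields form a smooth $\psi$-invariant frame of $E^c$. With $|\xi|_c^2:=\sum_i\xi(Y_i)^2$, we have
\begin{equation}\label{eq:hyperbolic}
|\Phi\xi|_s\le\tfrac12|\xi|_s,\qquad|\Phi\xi|_u\ge2|\xi|_u,\qquad|\Phi\xi|_c=|\xi|_c .
\end{equation}

Let $\Psi^0_h$ be the algebra of semiclassical pseudodifferential operators of order $0$ on $P$. Each $A\in\Psi_h^0$ has a principal symbol $\sigma_A$ and a wavefront set $\WF_h(A)$, which is a closed subset of the radial compactification $\overline{T^*P}$. The following standard facts will be used in \S\ref{section:hf1} only. See \cite[Appendix E]{DZ19} for (S1)--(S4), and \cite[Theorem 14.9]{Zwo12} and \cite[Chapter 8]{DS99} for (S5).

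\begin{enumerate}[label=(S\arabic*)]
\item For $A,A'\in\Psi_h^0$, one has $\|A\|\le\sup|\sigma_A|+o(1)$ and $\WF_h(AA')\subset\WF_h(A)\cap\WF_h(A')$. If $\WF_h(A)=\emptyset$, then $\|A\|=\mc O(h^\infty)$.
\item Every real $q\in C^\infty(\overline{T^*P})$ is the principal symbol of a self-adjoint $Q\in\Psi^0_h$ with $\WF_h(Q)\subset\supp q$ and $\WF_h(1-Q)\subset\supp(1-q)$.
\item (Change of variables.) For $A\in\Psi_h^0$, the operator $U^{\pm1}AU^{\mp1}$ lies in $\Psi_h^0$ and has wavefront set $\Phi^{\pm1}(\WF_h(A))$.
\item (Ellipticity.) If a semiclassical differential operator $R$ is elliptic on $\WF_h(A)$, with $A\in\Psi_h^0$, then $\|Af\|\le C\|Rf\|+\mc O(h^\infty)\|f\|$.
\item For $\chi\in C_c^\infty(\R)$, one has $\chi(h^2\Delta)\in\Psi_h^0$. If $\chi=1$ near $|\xi|^2$, then $\xi\notin\WF_h(1-\chi(h^2\Delta))$.
\end{enumerate}

\section{Proof of main results}\label{section:proof}

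\subsection{Estimates on the truncated propagator}

Consider the compact set
\[
\Omega:=\{\xi\in T^*P\ :\ |\xi|_s+|\xi|_u+|\xi|_c\le3\}.
\]
Fix $\chi\in C_c^\infty(\R,[0,1])$ equal to $1$ near $\{|\xi|^2:\xi\in\Omega\}$, and set $B:=\chi(h^2\Delta)$. Then $0\le B\le1$, and $BU$ is a contraction of $L^2$ that preserves $\mc H$. Theorem \ref{theorem:main} rests on the two estimates below, whose proofs are deferred to \S\ref{section:hf1} and \S\ref{section:hf2}.

\begin{proposition}\label{proposition:truncation}
For every even integer $m\ge2$ there is $C_m>0$ such that, for all small $h>0$, all $N\ge1$ and all $f_1,f_2\in C^\infty(P)$,
\[
\big|\langle U^Nf_1,f_2\rangle-\langle(BU)^Nf_1,f_2\rangle\big|\le C_mN^2h^m\|f_1\|_{H^m}\|f_2\|_{H^m}.
\]
\end{proposition}

\begin{proposition}\label{proposition:dissipation}
Let $\beta>n+2$ and $N_h:=\lceil h^{-\beta}\rceil$. For all small $h>0$,
\[
\|(BU)^{N_h}\|_{\mc H\to\mc H}\le 1/2 .
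\]
\end{proposition}

\subsection{Decay of correlations}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Choose $n+2<\beta<\beta'<s/k$. Given a large integer $N$, take $h:=N^{-1/\beta'}$. By Proposition \ref{proposition:dissipation},
\[
\|(BU)^N\|_{\mc H\to\mc H}\le2^{-\lfloor N/N_h\rfloor}=\mc O(N^{-\infty}),
\]
because $N/N_h\sim N^{1-\beta/\beta'}$. Together with Proposition \ref{proposition:truncation}, this gives
\[
|\langle U^N\Pi f_1,f_2\rangle|\le C_mN^{2-m/\beta'}\|f_1\|_{H^m}\|f_2\|_{H^m}.
\]
For bounded $N\ge1$ this is trivial. The operators $\psi_t^*$ with $0\le t\le\tau$ are uniformly bounded on $H^m$, so
\[
\|\psi_t^*\Pi\|_{H^m\to H^{-m}}\le C_mt^{2-m/\beta'},\qquad t\ge1.
\]
For $m>s$, interpolate with $\|\psi_t^*\Pi\|_{L^2\to L^2}\le1$ to get
\[
\|\psi_t^*\Pi\|_{H^s\to H^{-s}}\le Ct^{2s/m-s/\beta'}.
\]
Since $s/\beta'>k$, the exponent is less than $-k$ for large $m$. This proves \eqref{eq:mixing} for smooth $f_1\in\mc H$, which gives Item (i) and the estimate in Item (ii).

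For the equivalence, take $\mc H$ as in case (ii) and write $f_i=\Pi f_i+(1-\Pi)f_i$. This decomposition is orthogonal, flow-invariant and bounded on all Sobolev spaces. So the correlation of $f_1$ and $f_2$ is the sum of two terms. The first is the correlation of the $\Pi f_i$, which we have just estimated. The second is that of the $(1-\Pi)f_i$, which are pullbacks of arbitrary smooth functions on $P/K$. Pullback preserves correlations, and it preserves Sobolev norms up to equivalence. Hence $\psi$ is rapid mixing exactly when its quotient on $P/K$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:main}]
If $G$ is semisimple, then $a=0$. Ergodicity of $\psi$ passes to $\psi^F$, so Item (i) applies. Conversely, mixing implies ergodicity.

If $G=\mathrm U(1)$, then $\psi^F=\varphi$ is ergodic by Anosov's theorem \cite{Ano67}. Up to a non-zero factor, $F_1$ represents the real Euler class of $P$, which does not vanish by assumption. As $d\alpha$ is exact and non-zero, the two forms are linearly independent, and Item (i) applies again.
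\end{proof}

\section{High-frequency estimates I. Truncation}\label{section:hf1}

\begin{proof}[Proof of Proposition \ref{proposition:truncation}]
Normalize $\|f_1\|_{H^m}=\|f_2\|_{H^m}=1$. Put $w_j:=U^jf_1$ and $w_j':=(U^{-1}B)^jf_2$; these functions have $L^2$ norm at most $1$. By telescoping,
\begin{equation}\label{eq:telescope}
\langle U^Nf_1-(BU)^Nf_1,f_2\rangle=\sum_{j=1}^N\langle(1-B)w_j,w'_{N-j}\rangle .
\end{equation}
We shall cover the complement of $\Omega$ by three regions, on each of which one of the two factors is small.

\medskip
\emph{Step 1: three cutoffs.} Define
\[
\rho_s:=\frac{|\xi|_s}{1+|\xi|_u+|\xi|_c},\qquad
\rho_u:=\frac{|\xi|_u}{1+|\xi|_s+|\xi|_c},\qquad
\rho_c:=\frac{|\xi|_c}{1+|\xi|_s+|\xi|_u}.
\]
These extend to continuous maps $\overline{T^*P}\to[0,\infty]$. By \eqref{eq:hyperbolic},
\begin{equation}\label{eq:rho}
\rho_s\circ\Phi\le\rho_s/2,\qquad\rho_u\circ\Phi^{-1}\le\rho_u/2 .
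\end{equation}
For $\bullet\in\{s,u,c\}$ and small $h$, there is a self-adjoint $A_\bullet\in\Psi_h^0$ such that
\begin{equation}\label{eq:cutoffs}
\WF_h(A_\bullet)\subset\{\rho_\bullet>\tfrac16\},\qquad\WF_h(1-A_\bullet)\subset\{\rho_\bullet<\tfrac13\},\qquad\|A_\bullet\|\le1 .
\end{equation}
Indeed, take $q\in C^\infty(\overline{T^*P},[0,1])$ supported in $\{\rho_\bullet>1/6\}$ and equal to $1$ near $\{\rho_\bullet\ge1/3\}$. Let $Q$ be given by (S2), and put $A_\bullet:=Q(2-Q)=1-(1-Q)^2$. The two inclusions follow from (S1). So does $0\le(1-Q)^2\le2$ for small $h$, which gives the norm bound.

\medskip
\emph{Step 2: the stable and unstable regions.} By (S1), (S3), \eqref{eq:rho} and \eqref{eq:cutoffs},
\[
\|A_sU(1-A_s)\|=\mc O(h^\infty),\qquad\|A_uU^{-1}B(1-A_u)\|=\mc O(h^\infty).
\]
Since $A_sU$ and $A_uU^{-1}B$ have norm at most $1$, it follows that
\[
\|A_sw_{j+1}\|\le\|A_sw_j\|+Ch^m,\qquad\|A_uw'_{j+1}\|\le\|A_uw'_j\|+Ch^m .
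\]
The wavefront sets of $A_s$ and $A_u$ avoid the zero section. So (S4) with $R=(h^2\Delta)^{m/2}$ gives $\|A_sf_1\|+\|A_uf_2\|\le Ch^m$. Therefore
\begin{equation}\label{eq:su}
\|A_sw_j\|+\|A_uw_j'\|\le CNh^m,\qquad0\le j\le N.
\end{equation}

\medskip
\emph{Step 3: the central region.} The operator $L:=-\sum_iY_i^2$ commutes with $U$. The principal symbol of $h^2L$ is $|\xi|_c^2$, which is elliptic on $\{\rho_c>0\}$, including at fibre infinity. By (S4) with $R=(h^2L)^{m/2}$,
\begin{equation}\label{eq:c}
\|A_cw_j\|\le Ch^m\|U^jL^{m/2}f_1\|+Ch^m\le Ch^m .
\end{equation}

\medskip
\emph{Step 4: conclusion.} By \eqref{eq:su} and \eqref{eq:c}, the $j$-th term of \eqref{eq:telescope} equals
\[
\big\langle(1-A_u)(1-B)(1-A_c)(1-A_s)w_j,\,w'_{N-j}\big\rangle+\mc O(Nh^m).
\]
On the wavefront set of this product, $\rho_s$, $\rho_u$ and $\rho_c$ are all less than $1/3$. Put $\Sigma:=|\xi|_s+|\xi|_u+|\xi|_c$. Clearing denominators and adding the three inequalities gives $3\Sigma<3+2\Sigma$. So the open subset of $\overline{T^*P}$ that they define is contained in $\Omega$. But $\WF_h(1-B)\cap\Omega=\emptyset$ by (S5). The product thus has empty wavefront set, and its norm is $\mc O(h^\infty)$. Summing over $j$ finishes the proof.
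\end{proof}

\section{High-frequency estimates II. Dissipation}\label{section:hf2}

\begin{proof}[Proof of Proposition \ref{proposition:dissipation}]
Write $N:=N_h$, and fix $1+n/2<\sigma<\sigma'<\beta/2$. Let $f\in\mc H$ with $\|f\|=1$. For $j\ge1$, set
\[
v_j:=(BU)^jf,\qquad r_j:=(1-B)Uv_j,\qquad\text{so that}\qquad Uv_j=v_{j+1}+r_j .
\]
The norms $\|v_j\|$ are non-increasing and at most $1$. Each $v_j$ lies in $\mc H$ and in the range of $B$. Hence it is smooth, and
\begin{equation}\label{eq:bernstein}
\|v_j\|_{H^m}\le C_mh^{-m}\|v_j\|,\qquad\|r_j\|_{H^m}\le C_mh^{-m},\qquad m\ge0.
\end{equation}
We shall estimate
\[
x_j:=\|d_sv_j\|_*,\qquad y_j:=\|d_uv_j\|_*,\qquad e_j:=\|dr_j\|_* .
\]

\medskip
\emph{Step 1: energy.} Since $(1-\chi)^2\le1-\chi^2$ and $U$ is unitary, $\|r_j\|^2\le\|v_j\|^2-\|v_{j+1}\|^2$. Thus $\sum_j\|r_j\|^2\le1$. Split the spectrum of $(1+\Delta)^{1/2}$ at $\Lambda:=h^{-\sigma'/\sigma}$. For a large fixed $m$, \eqref{eq:bernstein} gives
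\[
\|r_j\|_{H^\sigma}\le\Lambda^\sigma\|r_j\|+\Lambda^{\sigma-m}\|r_j\|_{H^m}\le h^{-\sigma'}\|r_j\|+Ch .
\]
By \eqref{eq:sobolev} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:energy}
\sum_{j=1}^Ne_j\le C\big(h^{-\sigma'}N^{1/2}+Nh\big).
\end{equation}

\medskip
\emph{Step 2: stable and unstable derivatives.} By \eqref{eq:hyperbolic} and the flow invariance of $\|\cdot\|_*$, we have $\|d_s(Uv_j)\|_*\le x_j/2$ and $\|d_u(Uv_j)\|_*\ge2y_j$. Differentiating $Uv_j=v_{j+1}+r_j$ therefore yields
\[
x_{j+1}\le\tfrac12x_j+e_j,\qquad2y_j\le y_{j+1}+e_j .
\]
Sum these inequalities over $1\le j<N$. The boundary terms $x_1$ and $y_N$ are $\mc O(h^{-\sigma})$ by \eqref{eq:sobolev} and \eqref{eq:bernstein}. With \eqref{eq:energy}, we obtain
\begin{equation}\label{eq:derivatives}
\sum_{j=1}^N(x_j+y_j)\le2x_1+2y_N+3\sum_{j=1}^Ne_j\le C\big(h^{-\sigma'}N^{1/2}+Nh\big).
\end{equation}

\medskip
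\emph{Step 3: conclusion.} Apply Lemma \ref{lemma:poincare} to $v_j$ with $\delta:=h^{\sigma+1}$. By \eqref{eq:sobolev} and \eqref{eq:bernstein}, $\delta\|dv_j\|_*\le Ch\|v_j\|$. For small $h$ this term is absorbed by the left-hand side, so
\[
\|v_N\|\le\|v_j\|\le C|\log h|^C(x_j+y_j),\qquad1\le j\le N.
\]
Averaging over $j$ and using \eqref{eq:derivatives} and $N\ge h^{-\beta}$, we find
\[
\|v_N\|\le C|\log h|^C\big(h^{\beta/2-\sigma'}+h\big).
\]
The right-hand side does not depend on $f$ and tends to $0$ with $h$, which proves the proposition.
\end{proof}

\end{document}
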